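\documentclass[a4paper,USenglish,cleveref,numberwithinsect]{lipics-v2021}
\usepackage{booktabs}
\nolinenumbers
\hideLIPIcs

\newcommand{\R}{\mathcal{R}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\der}{\operatorname{der}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\FORCE}[1]{\ensuremath{\textsc{Force}\,(#1)}}
\newcommand{\DFVS}{\textsc{Directed Feedback Vertex Set}}
\newcommand{\FPT}{\ensuremath{\mathsf{FPT}}}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\WK}{\ensuremath{\mathsf{WK}[1]}}
\newcommand{\collapse}{\ensuremath{\mathsf{NP}\subseteq\mathsf{coNP}/\mathsf{poly}}}

\title{Zero Forcing in Single-Exponential Time and the Limits of Kernelization and Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The zero forcing number of a graph is the smallest number of vertices that must be blue at the start so that all vertices become blue under the following rule: a blue vertex with exactly one white neighbor colors that neighbor blue. The published \FPT{} algorithms for deciding whether this number is at most $k$ have parameter dependence $2^{\O(k^2)}$. Scheffler asked whether the exponent can be made linear and whether there is a polynomial kernel.

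We answer both questions. We solve the problem in $2^{\O(k)}\cdot n^{\O(1)}$ time, by showing that it suffices to search a single-exponential number of colorings in which the rule is stuck. In contrast, we prove that the problem is \WK-hard, so it has no polynomial kernel unless \collapse. Finally, we show that a constant-factor approximation for the zero forcing number would give one for \DFVS. All three results also hold for loop zero forcing, the parametric dual of \textsc{Grundy Domination}.
\end{abstract}

\section{Introduction}

\subparagraph{Zero Forcing Problems}
Suppose that some vertices of a graph are blue and the others are white. The \emph{$Z$-rule} allows a blue vertex with exactly one white neighbor to color that neighbor blue. A \emph{zero forcing set} is a set of initially blue vertices from which this rule colors the whole graph. The minimum size of such a set was introduced as a bound on the maximum nullity of the symmetric matrices described by a graph~\cite{aim}. The same process appears in quantum control~\cite{burgarth} and in graph searching, where the problem of finding a minimum set was shown to be \NP-hard~\cite{yang}. Following Scheffler~\cite{scheffler}, we call the decision problem \FORCE{Z}. The loop variant \FORCE{Z,D} also allows the \emph{$D$-rule}, by which a white vertex without white neighbors turns blue~\cite{barioli13}.

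\subparagraph{Grundy Domination Problems}
In a \emph{dominating sequence}, the closed neighborhood of each vertex contains an element that lies in no earlier closed neighborhood~\cite{bresar14}. If this element must differ from the vertex itself, one obtains a \emph{$Z$-sequence}~\cite{bresar17}. An $n$-vertex graph has a $Z$-sequence of length at least $n-k$ if and only if it is a yes-instance of \FORCE{Z} with bound $k$. Dominating sequences correspond to \FORCE{Z,D} in the same way~\cite{bresar17,lin}. Thus, our two problems are the parametric duals of \textsc{Z-Grundy Domination} and \textsc{Grundy Domination}.

\subparagraph{Parameterized and Approximation Results}
A graph with a forcing set of size $k$ has pathwidth at most $k$~\cite{aazami,barioli13}. Aazami~\cite{aazami} and Bhyravarapu et al.~\cite{bhyravarapu} solved \FORCE{Z} by dynamic programming on tree decompositions, and Scheffler~\cite{scheffler} obtained the running time $2^{\O(k^2)}\cdot n$ for both problems. He asked whether a linear exponent is possible and whether polynomial kernels exist. The difficulty with the first question is that such a dynamic program must record how the forces in a bag depend on each other, and there are already $k!$ linear orders of $k$ forces.

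G\"ottlicher, Hofmann, and Niederbudde~\cite{goettlicher} recently found a polynomial kernel for a fixed number of forcing rounds and a kernel lower bound for connected zero forcing. Neither result covers the problem itself. Two recent preprints~\cite{dfvs1,dfvs2} rule out polynomial kernels for \DFVS{} unless \collapse, and the first also proves \WK-hardness. We do not use them, because we know no reduction from that problem to ours that keeps the parameter small.

Cameron et al.~\cite{cameron} approximate the zero forcing number within a factor of $w+1$, given a path decomposition of width $w$. We are not aware of an earlier result that excludes a constant factor on undirected graphs.

\subparagraph{Our Contribution}
\Cref{tab:results} summarizes our results. In \cref{sec:algorithm}, we solve both problems in $2^{\O(k)}\cdot n^{\O(1)}$ time. Like the \emph{Wavefront} algorithm used in practice (see~\cite{brimkov}), our algorithm searches the \emph{closed} sets, that is, the colorings in which no rule applies. There can be $n^{\Omega(k)}$ closed sets with $k$ boundary vertices. The main new step is a counting theorem. Given any forcing set of size $\O(k)$, only $2^{\O(k)}$ of these sets are \emph{anchored} at the ends of its forcing chains. We then show that some optimal solution passes through anchored sets only. This second step adapts the use of compression~\cite{reed} and important separators~\cite{marx} in the algorithm of Chen et al.~\cite{chen} for \DFVS. Their algorithm tries all orders of $k$ terminals, which the counting theorem allows us to avoid.

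In \cref{sec:kernel}, we prove that both problems are \WK-hard. The central gadget evaluates an arbitrary Boolean function of $m$ bits by a forcing process with only $\O(m^2)$ chains. In \cref{sec:approx}, we transfer the inapproximability of \DFVS{} to both problems.

\begin{table}[t]
\centering
\caption{Results for \FORCE{Z} and \FORCE{Z,D}, where $k$ is the solution size. UGC is the Unique Games Conjecture.}\label{tab:results}
\begin{tabular}{llll}
\toprule
 & previously & this paper & \\
\midrule
running time & $2^{\O(k^2)}\cdot n$~\cite{scheffler} & $2^{\O(k)}\cdot n^{\O(1)}$ & Thm.~\ref{thm:main}\\
polynomial kernel & open~\cite{scheffler} & no, unless \collapse & Thm.~\ref{thm:kernel}\\
constant-factor approximation & -- & \NP-hard under UGC & Cor.~\ref{cor:approx}\\
\bottomrule
\end{tabular}
\end{table}

\section{Preliminaries}

\subparagraph{General Notions}
Unless stated otherwise, $G=(V,E)$ is a simple undirected graph with $n$ vertices. We write $N(v)$ and $N[v]$ for open and closed neighborhoods. A vertex $v$ is an \emph{inner vertex} of $B\subseteq V$ if $N[v]\subseteq B$. The other vertices of $B$ form its \emph{boundary} $\partial B$.

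\subparagraph{Forcing}
Throughout, $\R$ is one of the rule sets $\{Z\}$ and $\{Z,D\}$. A \emph{force} is a pair $u\to v$ with $v\in N[u]$, where $u$ is the \emph{forcer} and $v$ is the \emph{target}. It is a \emph{$Z$-force} if $u\neq v$ and a \emph{$D$-force} if $u=v$. Only the types in $\R$ are allowed. The force \emph{applies} to a set $B$ of blue vertices if $N[u]\setminus B=\{v\}$, and it then makes $v$ blue. A set is \emph{closed} if no force applies to it. Applying forces exhaustively to $B$ yields the smallest closed superset $\cl(B)$. A set $S$ is an \emph{$\R$-forcing set} if $\cl(S)=V$. The minimum size of such a set is $Z_\R(G)$. It is additive over the components of $G$.

\begin{center}
\fbox{\parbox{0.95\textwidth}{\FORCE{\R}\\[.8ex]
\begin{tabular}{rl}
\emph{Input:} & A graph $G$ and an integer $k\geq0$.\\
\emph{Parameter:} & $k$\\
\emph{Question:} & Is $Z_\R(G)\leq k$?
\end{tabular}}}
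\end{center}

A \emph{forcing list} is a sequence of forces $u_1\to v_1,\dots,u_r\to v_r$ with $v_j\notin N[u_i]$ for all $i<j$. Its forcers are distinct, and so are its targets. The vertices that are not targets are its \emph{sources}, and those that are not forcers are its \emph{sinks}. The $\R$-forcing sets are exactly the source sets of forcing lists. Since adjacency is symmetric, the \emph{reversal} $v_r\to u_r,\dots,v_1\to u_1$ is again a forcing list, with sources and sinks exchanged (cf.~\cite{barioli10}).

We call a non-empty set $F\subseteq V$ a \emph{fort} if $|N[u]\cap F|\neq1$ for all $u\in V$. This strengthens the usual definition~\cite{brimkov} so that it covers the $D$-rule. The following facts are standard.

\begin{lemma}\label{lem:basic}
Let $S,X\subseteq V$.
\begin{enumerate}[(i)]
\item $|\partial\cl(S)|\leq|S|$.
\item $Z_\R(G-X)\leq Z_\R(G)+|X|$. If $S$ is an $\R$-forcing set of $G-X$, then $S\cup X$ is one of $G$.
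\item Every $\R$-forcing set meets every fort.
\end{enumerate}
\end{lemma}

\begin{proof}
Each force creates one blue vertex and at least one inner vertex, which gives (i). For (ii), delete from a forcing list of $G$ the at most $2|X|$ forces that use a vertex of $X$. What remains is a forcing list of $G-X$ with at most $|X|$ more sources. Conversely, a forcing list of $G-X$ is one of $G$. For (iii), no force with target in a fort applies while the fort is entirely white.
\end{proof}

\subparagraph{Parameterized Complexity}
We refer to~\cite{cygan} for the basic notions, including tree decompositions. We use four known results.

\begin{lemma}[Barioli et al.~\cite{barioli13}]\label{lem:tw}
The treewidth of $G$ is at most $Z_\R(G)$.
\end{lemma}

\begin{theorem}[Korhonen~\cite{korhonen}]\label{thm:korhonen}
Given $G$ and $k$, one can in $2^{\O(k)}\cdot n$ time either compute a tree decomposition of width at most $2k+1$ or conclude that the treewidth exceeds $k$.
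\end{theorem}

Let $\alpha,\omega$ be vertices of a digraph. For a vertex set $S$ that avoids both, let $R(S)$ be the set of vertices reachable from $\alpha$ after deleting $S$. The set $S$ is a \emph{separator} if $\omega\notin R(S)$. An inclusion-minimal separator $S$ is \emph{important} if no separator $S'$ satisfies $|S'|\leq|S|$ and $R(S)\subsetneq R(S')$. By this definition, for every separator $S_1$ there is an important separator $S$ with $|S|\leq|S_1|$ and $R(S_1)\subseteq R(S)$.

\begin{theorem}[Chitnis, Hajiaghayi, and Marx~\cite{chitnis}]\label{thm:important}
An $n$-vertex digraph has at most $4^q$ important separators of size at most $q$. They can be listed in $4^q\cdot n^{\O(1)}$ time.
\end{theorem}

A \emph{polynomial parameter transformation} is a polynomial-time reduction whose output parameter is polynomially bounded in the input parameter. Hardness for the class \WK{} refers to these reductions. It is conjectured to exclude even polynomial Turing kernels~\cite{hermelin}.

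\begin{theorem}[Hermelin et al.~\cite{hermelin}]\label{thm:wk}
Deciding whether an $n$-vertex graph has a clique of size $k$ is \WK-complete for the parameter $k\log n$. No \WK-hard problem has a polynomial kernel unless \collapse.
\end{theorem}

\section{A Single-Exponential Algorithm}\label{sec:algorithm}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:main}
\FORCE{Z} and \FORCE{Z,D} can be solved in $2^{\O(k)}\cdot n^{\O(1)}$ time.
\end{theorem}

We first assume that some forcing set is known and show how to compute a minimum one from it. This assumption is removed in \cref{sec:bootstrap}.

\subsection{Definitions}

Fix an $\R$-forcing set $Q$ of size $q$ and a forcing list $\sigma$ with source set $Q$. Until \cref{sec:bootstrap}, the word \emph{sink} refers to $\sigma$. Let $\tau(v)$ be the position in $\sigma$ of the force with target $v$, and let $\tau(v)=0$ for $v\in Q$. Then
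\begin{equation}\label{eq:time}
\tau(w)<\tau(v)\quad\text{for every force $u\to v$ of $\sigma$ and every $w\in N[u]\setminus\{v\}$.}
\end{equation}
The targets of the $D$-forces of $\sigma$ are the \emph{loop vertices}. They form a set $L$, which is independent by~\eqref{eq:time} and is empty if $\R=\{Z\}$. No loop vertex takes part in a $Z$-force of $\sigma$. Hence, the $Z$-forces of $\sigma$ partition $V\setminus L$ into $q$ paths, each leading from a vertex of $Q$ to a sink. We call these paths \emph{chains} and their edges \emph{chain edges}.

\begin{definition}\label{def:anchored}
For $B\subseteq V$, let $A(B)$ be the smallest subset of $B$ with the following properties.
\begin{enumerate}[({A}1)]
\item Every sink in $B$ belongs to $A(B)$.
\item If $x\in A(B)$ is an inner vertex of $B$, then $N[x]\subseteq A(B)$.
\item If $x\in A(B)$ and $y\in B$ are joined by a chain edge, then $y\in A(B)$.
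\end{enumerate}
The set $B$ is \emph{anchored} if $B=\cl(A(B))$.
\end{definition}

Anchored sets are closed, and $B\subseteq B'$ implies $A(B)\subseteq A(B')$.

\begin{lemma}\label{lem:boundary}
If $B$ is anchored, then $\partial B\subseteq A(B)$.
\end{lemma}

\begin{proof}
Consider a sequence of forces that leads from $A(B)$ to $B$. Suppose that it contains a $Z$-force, and let $u\to v$ be the first one. The vertex $u$ has a white neighbor at that moment, so it was not the target of an earlier $D$-force. Hence, $u\in A(B)$. As $N[u]\subseteq B$, property (A2) gives $v\in A(B)$, a contradiction. Thus, all forces are $D$-forces, and their targets are inner vertices of $B$.
\end{proof}

An \emph{event} is an edge of $G-L$ or a loop vertex. An edge \emph{involves} its two ends, and a loop vertex involves its neighbors.

\begin{lemma}\label{lem:order}
The events can be ordered such that the following holds for every $x\in V\setminus L$. If $x$ has a predecessor on its chain, then the edge to it is the first event involving $x$. If $x$ has a successor, then the edge to it is the last event involving $x$.
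\end{lemma}

\begin{proof}
Give an edge $xy$ the key $\max\{\tau(x),\tau(y)\}$ and a loop vertex $d$ the key $\tau(d)$. Distinct chain edges have distinct keys. Sort the events by key, and put the chain edge first among events with equal keys. Every event involving $x$ has key at least $\tau(x)$, where we use~\eqref{eq:time} for loop vertices. The edge to the predecessor has key $\tau(x)$. The edge to the successor $y$ has key $\tau(y)$, and by~\eqref{eq:time} all other events involving $x$ have smaller keys.
\end{proof}

\subsection{Counting Anchored Sets}

\begin{theorem}\label{thm:count}
There are at most $2^{5q+10s}$ anchored sets $B$ with $|\partial B|\leq s$.
\end{theorem}

We give a deterministic procedure that knows $G$ and $\sigma$ and identifies such a set $B$ with at most $5q+10s$ yes/no questions. The idea is to follow several chains through $B$ simultaneously. As long as they only meet each other, the closedness of $B$ tells us that all of them stay in $B$. Questions are needed only when we enter or leave a part of a chain.

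The procedure maintains a set $W\subseteq B$. It first asks for each sink whether it lies in $B$, and it lets $W$ consist of those that do. To \emph{test} a vertex $x\in W$ means to determine whether $x$ is an inner vertex of $B$. If $x$ has been tested before, the result is reused. If $x$ has at most one neighbor outside $W$, then $x$ is inner, because a boundary vertex of a closed set has at least two neighbors outside that set. Only in the remaining case is a question asked.

The procedure now \emph{sweeps} over all events, alternately in the order of \cref{lem:order} and in the reverse order. It stops after the first sweep that does not change $W$. It acts only at the following events.

\begin{description}
\item[Edge $xy$ with $x\in W$ and $y\notin W$] Test $x$. If $x$ is inner, add $y$ to $W$. If $x$ is not inner and $xy$ is a chain edge, ask whether $y\in B$, unless this was asked before, and add $y$ if so.
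\item[Loop Vertex $d\notin W$] If $N(d)\subseteq W$, add $d$. This is correct since $B$ is closed under the $D$-rule. Otherwise, test the vertices of $N(d)\cap W$ one by one until an inner one is found, and add $d$ if there is one. Finally, if $d$ has been added, test $d$, and add $N(d)$ if $d$ is inner.
\end{description}

\begin{lemma}\label{lem:decode}
When the procedure stops, $\cl(W)=B$.
\end{lemma}

\begin{proof}
A loop vertex can be added only at its own event, and if it is inner, its neighbors are added with it. Since the last sweep changes nothing, the final set $W$ has the properties (A1)--(A3). Thus, $A(B)\subseteq W\subseteq B$, and the claim follows because $B$ is anchored.
\end{proof}

A \emph{seed} is a vertex of $V\setminus L$ that is added to $W$ at an event other than a chain edge.

\begin{lemma}\label{lem:seeds}
There are at most $q+2s$ seeds.
\end{lemma}

\begin{proof}
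At most $s$ seeds lie in $\partial B$. Deleting $\partial B$ cuts the chains into at most $q+s$ subpaths. Each of them either avoids $B$ or consists of inner vertices of $B$. We show that a subpath $\Pi$ of the second kind contains at most one seed.

Let $v$ be a first seed in $\Pi$, added at the event $e$. As the statement of \cref{lem:order} is symmetric under reversal, we may assume that this happens in a forward sweep. The chain edges of $\Pi$ after $v$ come after $e$, in their order along $\Pi$. All vertices of $\Pi$ are inner. By induction, each vertex of $\Pi$ after $v$ is therefore in $W$ once the edge from its predecessor has been handled. That edge is the first event of the sweep involving the vertex, so the vertex does not become a seed.

The vertices of $\Pi$ before $v$ are involved neither in $e$ nor in a later event of this sweep. The sweep changed $W$, so a backward sweep follows. There, the same argument shows that none of these vertices becomes a seed.
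\end{proof}

\begin{lemma}\label{lem:questions}
The procedure asks at most $5q+10s$ questions.
\end{lemma}

\begin{proof}
Let $r$ be the number of seeds. There are $q$ questions about sinks and at most $2s$ questions about chain neighbors of boundary vertices. At most $s$ questions in tests are answered with ``not inner''. It remains to count the \emph{positive} questions, which are answered with ``inner''.

A positive question at an edge that is not a chain edge creates a seed. At a loop vertex $d$, a question is asked only if $N(d)\not\subseteq W$. There are then at most two positive questions, one about a neighbor of $d$ and one about $d$, and either of them implies that $d$ is added. If $d$ is inner, a seed is created. Otherwise, $d\in\partial B$ and there is only one positive question. Hence, there are at most $2r+s$ positive questions at events other than chain edges.

Now suppose that a question about $x$ is asked at a chain edge $xy$ with $y\notin W$. We claim that $x$ is a sink or a seed. If not, then $x$ was added along its other chain edge. By \cref{lem:order}, all remaining events involving $x$ lie between these two edges, so they have been handled while $x$ was in $W$. None of them caused a test of $x$, since otherwise the result would be reused now. Therefore, after each of them, the corresponding neighbor of $x$ was in $W$. So $y$ is the only neighbor of $x$ outside $W$, and no question is asked. This contradiction proves the claim, which leaves at most $q+r$ positive questions at chain edges.

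In total, there are at most $2q+4s+3r$ questions, and \cref{lem:seeds} gives the bound.
\end{proof}

By \cref{lem:decode}, the answers determine $B$. The procedure is thus a binary decision tree with a separate leaf for each set $B$. \Cref{lem:questions} bounds its depth, which proves \cref{thm:count}.

\subsection{Compressing a Forcing Set}

For a closed set $B$, let $\opt(B)$ be the minimum size of a set $S\subseteq V\setminus B$ with $\cl(B\cup S)=V$. Clearly, $\opt(B)\leq|Q\setminus B|$. Let $\der(S)$ be the set of blue vertices obtained from $B\cup S$ by exhaustively applying only the forces of $\sigma$.

The \emph{dependency digraph} of $B$ has the vertex set $(V\setminus B)\cup\{\omega\}$. It has an arc $(v,\omega)$ for every $v\in Q\setminus B$. For every force $u\to v$ of $\sigma$ with $v\notin B$, it has arcs from $v$ to all vertices of $N[u]\setminus(B\cup\{v\})$. These arcs decrease $\tau$. Induction on $\tau(v)$ shows that for $v\in V\setminus B$,
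\begin{equation}\label{eq:der}
v\in\der(S)\quad\Longleftrightarrow\quad\text{every path from $v$ to $\omega$ contains a vertex of $S$.}
\end{equation}

A vertex $t$ is \emph{spare} for $B$ if it is a sink or if the target of its force in $\sigma$ lies in $B$.

\begin{definition}
A \emph{move} from a closed set $B$ is obtained as follows. Choose a force $t\to z$ such that $t$ is spare and $z\notin B$, and let $U=N[t]\setminus(B\cup\{z\})$. Add to the dependency digraph a vertex $\alpha$ with arcs to all vertices of $U$. Choose an important separator $S$ between $\alpha$ and $\omega$ of size at most $q$. The move has \emph{cost} $|S|$ and leads to $B'=\cl(B\cup S)$.
\end{definition}

By~\eqref{eq:der}, every separator $S$ satisfies
\begin{equation}\label{eq:reach}
U\subseteq(R(S)\setminus\{\alpha\})\cup S\subseteq\der(S).
\end{equation}
Since $B$ is closed, $U$ is non-empty and $\der(\emptyset)=B$. Hence, every move has positive cost.

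\begin{lemma}\label{lem:stay}
A move from an anchored set $B$ leads to an anchored set $B'$.
\end{lemma}

\begin{proof}
By~\eqref{eq:reach} and the force $t\to z$, we have $N[t]\subseteq B'$. We first show that $t\in A(B')$. If $t$ is a sink, this is (A1). Otherwise, the target $t'$ of its force in $\sigma$ lies in $B$. If $t\in B$, then $t\in\partial B$ because of $z$, and \cref{lem:boundary} applies. If $t\notin B$, then $tt'$ is a chain edge and $t'\in\partial B\subseteq A(B')$, so (A3) applies. Now (A2) gives $U\subseteq A(B')$.

Suppose that $v\in R(S)\setminus\{\alpha\}$ lies in $A(B')$. As $S$ is a separator, $v\notin Q$. Let $u\to v$ be the force of $\sigma$ with target $v$. The out-neighbors of $v$ lie in $R(S)\cup S$, so $N[u]\subseteq B'$ by~\eqref{eq:reach}. Either $u=v$ or $uv$ is a chain edge. Thus, $u\in A(B')$, and (A2) shows that all out-neighbors of $v$ lie in $A(B')$.

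Since $S$ is inclusion-minimal, each of its vertices is an out-neighbor of a vertex of $R(S)$. Induction along paths from $\alpha$ therefore yields $S\subseteq A(B')$. Moreover, $B=\cl(A(B))\subseteq\cl(A(B'))$. Hence, $\cl(A(B'))$ contains $B\cup S$ and equals $B'$.
\end{proof}

\begin{lemma}\label{lem:progress}
Let $B$ be closed. Then $\opt(B)=|Q\setminus B|$, or there is a move from $B$ with $|S|+\opt(B')=\opt(B)$.
\end{lemma}

\begin{proof}
Among the sets $S^*$ that attain $\opt(B)$, choose one for which $\der(S^*)$ is largest. If $\der(S^*)=V$, then $Q\setminus B\subseteq S^*$, because no force of $\sigma$ has its target in $Q$. This gives the first alternative. Otherwise, some force $t\to z$ applies to $\der(S^*)$, and it does not belong to $\sigma$.

We claim that $t$ is spare. If not, then $\sigma$ contains a force $t\to t'$ with $t'\notin B$ and $t'\neq z$. The vertex $t'$ lies in $\der(S^*)$. It was not obtained by the force $t\to t'$, which would require $z$ to be blue. So $t'\in S^*$. Let $S^{**}=(S^*\setminus\{t'\})\cup\{z\}$. By~\eqref{eq:time}, no path of the dependency digraph leads from $N[t]\setminus\{t'\}$ to $t'$. Hence, \eqref{eq:der} gives $N[t]\setminus\{t'\}\subseteq\der(S^{**})$, and the force $t\to t'$ gives $t'\in\der(S^{**})$. It follows that $\der(S^{**})\supseteq\der(S^*)\cup\{z\}$. Thus, $S^{**}$ also attains $\opt(B)$, contrary to the choice of $S^*$.

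Consider the moves that use $t\to z$. As $U\subseteq\der(S^*)$, the set $S^*$ is a separator by~\eqref{eq:der}. Let $S_1\subseteq S^*$ be an inclusion-minimal separator, and let $S$ be an important separator with $|S|\leq|S_1|\leq q$ and $R(S_1)\subseteq R(S)$. Every vertex of $S_1$ is an out-neighbor of a vertex of $R(S_1)$, so it lies in $R(S)\cup S$. By~\eqref{eq:reach}, we have $S_1\subseteq B'$. Therefore, $\opt(B')\leq|S^*|-|S_1|\leq\opt(B)-|S|$. The reverse inequality holds for every move.
\end{proof}

\begin{theorem}\label{thm:compress}
Given an $\R$-forcing set of size $q$, a minimum $\R$-forcing set can be computed in $2^{17q}\cdot n^{\O(1)}$ time.
\end{theorem}

\begin{proof}
We obtain $\sigma$ by simulating the rules. For $c=0,\dots,q$ in this order, we compute the family of all sets $B$ that are reached from $\cl(\emptyset)$ by moves of total cost $c$. With each of them, we store one set $S_B$ of size $c$ with $\cl(S_B)=B$. We output the smallest of the forcing sets $S_B\cup(Q\setminus B)$.

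Moves strictly enlarge $B$. Repeated application of \cref{lem:progress} thus leads from $\cl(\emptyset)$ to a set $B$ with $\opt(B)=|Q\setminus B|$, at total cost $Z_\R(G)-\opt(B)\leq q$. So the output is minimum.

The set $\cl(\emptyset)$ is anchored. By \cref{lem:stay}, so is every set that we compute, and by \cref{lem:basic}(i) its boundary has at most $q$ vertices. \Cref{thm:count} bounds the size of each family by $2^{15q}$. By \cref{thm:important}, the moves from one set can be listed in $4^q\cdot n^{\O(1)}$ time.
\end{proof}

\subsection{FPT Algorithm for Parameter Solution Size}\label{sec:bootstrap}

We cannot add the vertices in an arbitrary order and compress after each step, since an induced subgraph may have a much larger forcing number than $G$. Instead, we follow a tree decomposition.

\begin{proof}[Proof of \cref{thm:main}]
By \cref{lem:tw,thm:korhonen}, we can either reject or compute a rooted tree decomposition whose bags $X_t$ have size at most $2k+2$. Let $G_t$ be the subgraph induced by the vertices that occur in the subtree of $t$ but not in the bag of its parent. For the root, $G_t=G$. We compute minimum $\R$-forcing sets of all $G_t$ from the leaves upward.

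The graph $G_t-X_t$ is the disjoint union of the graphs of the children of $t$. The union $S$ of their solutions is therefore a minimum forcing set of $G_t-X_t$. This graph is also a union of components of $G-X_t$, so \cref{lem:basic}(ii) gives $|S|\leq Z_\R(G)+2k+2$. If $|S|>3k+2$, we reject. Otherwise, $S\cup(X_t\cap V(G_t))$ is a forcing set of $G_t$ of size at most $5k+4$, and we apply \cref{thm:compress} to it. At the root, we compare the result with $k$.
\end{proof}

The duality described in the introduction yields the following consequence.

\begin{corollary}
One can decide in $2^{\O(k)}\cdot n^{\O(1)}$ time whether a graph has a dominating sequence of length at least $n-k$. The same holds for $Z$-sequences.
\end{corollary}

\section{Kernel Lower Bound}\label{sec:kernel}

\begin{theorem}\label{thm:kernel}
\FORCE{Z} and \FORCE{Z,D} are \WK-hard. In particular, they have no polynomial kernel unless \collapse.
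\end{theorem}

Every $\{Z\}$-forcing set is a $\{Z,D\}$-forcing set. We can therefore treat both problems at once by using only $Z$-forces in the yes-case and allowing $D$-forces in the no-case.

\subsection{An Auxiliary Problem: Precolored Vertices}

We first show that vertices may be precolored, provided that they are counted in the parameter.

\begin{lemma}\label{lem:precolor}
Given a graph $H$, a non-empty set $P\subseteq V(H)$, and $\kappa\leq|V(H)|$, one can construct in polynomial time a graph $G$ with the following properties, where $k'=2|P|+2\kappa$.
\begin{enumerate}[(i)]
\item If $P$ extends to a $\{Z\}$-forcing set of $H$ by at most $\kappa$ vertices, then $Z_{\{Z\}}(G)\leq k'$.
\item If $Z_{\{Z,D\}}(G)\leq k'$, then $P$ extends to a $\{Z,D\}$-forcing set of $H$ by at most $\kappa$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
Take two copies of $H$ and cliques $K_0,\dots,K_r$ of size $q=2|P|$, where $r=2k'+2$. Join consecutive cliques by perfect matchings, and match $K_r$ to the two copies of $P$. The clique $K_0$ forces all other cliques and both copies of $P$, which proves (i).

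For (ii), take a forcing list with at most $k'$ sources. It has equally many sinks. Hence, some $K_i$ with $0<i<r$ contains neither a source nor a sink. Consider the moment just before the first force whose forcer lies in $K_i$. At least $q-1\geq1$ vertices of $K_i$ are blue, and they were forced from $K_{i-1}$ or $K_{i+1}$. A clique from which such a force came is entirely blue. After the first force from $K_i$, this clique is blue as well, and its other $q-1$ vertices must still force vertices of $K_{i-1}\cup K_{i+1}$. So exactly one of these two cliques is entirely blue at the considered moment. All forces that enter $K_i$ come from it, and all forces that leave $K_i$ go to the other one.

Thus, there are at least $q-1$ forces between $K_{i-1}$ and $K_i$, and all of them have the same direction. By reversing the list if necessary, we may assume that they go from $K_{i-1}$ to $K_i$. Let $X=K_0\cup\dots\cup K_{i-1}$. Every target in $X$ has its forcer in $X$, and at least $q-1$ forcers in $X$ have their target outside $X$. Hence, $X$ contains at least $q-1$ sources. This leaves at most $2\kappa+1$ sources for the copies of $H$, so one copy contains at most $\kappa$ of them. The forces whose target lies in this copy but not in $P$ form a forcing list of $H$, which proves (ii).
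\end{proof}

\subsection{Wirings}

A \emph{wire} is a path on which \emph{segments} and \emph{gate vertices} alternate, beginning and ending with a segment. Each segment consists of two consecutive vertices. A \emph{wiring} is a graph formed by disjoint wires and a perfect matching on their gate vertices. The matching edges are called \emph{gates}, and each of them joins two different wires. A wire \emph{reaches} one of its gates if one of its two segments at this gate is entirely blue.

\begin{observation}\label{obs:pass}
A blue end vertex of a wire forces the other vertex of its segment. If both wires of a gate reach it, then $Z$-forces color both gate vertices and all four segments at this gate.
\end{observation}

Indeed, a blue segment forces the adjacent gate vertices. Each of the two gate vertices then has at most one white neighbor, and forcing continues into its other segment. We say that the gate is \emph{passed}.

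A \emph{stretch} is a non-empty set of consecutive segments of one wire. A gate of this wire is \emph{inside} the stretch if both segments of the wire at the gate belong to the stretch. It \emph{delimits} the stretch if exactly one does. A non-empty family of stretches is \emph{blocked} if every gate that delimits one of them is inside another one.

\begin{lemma}\label{lem:blocked}
The vertices of the segments of a blocked family, together with some gate vertices, form a fort. If the family consists of one entire wire, then no gate vertices are needed.
\end{lemma}

\begin{proof}
Call the segments of the family \emph{dark}. Let $F$ contain their vertices, and let it contain every gate vertex that lies between two dark segments and whose matching partner is adjacent to exactly one dark segment. For a single entire wire, there is no such gate vertex.

Every vertex of $F$ has a neighbor in $F$. A vertex of a segment that is not dark has none. Now let $g\notin F$ be a gate vertex with partner $g'$. If $g$ is adjacent to two dark segments, it has at least two neighbors in $F$. If it is adjacent to none, then $g'\notin F$, so $g$ has no neighbor in $F$. If it is adjacent to exactly one, then $g'$ lies between two dark segments because the family is blocked. In this case, $g'\in F$ and $g$ has two neighbors in $F$.
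\end{proof}

\subsection{WK[1]-Hardness}

We reduce from the clique problem of \cref{thm:wk}. Let $G_0$ be the input graph with $n$ vertices, where $2\leq k\leq n$. We name its vertices by distinct words in $\{0,1\}^d$, where $d=\lceil\log_2n\rceil$. Let $m=2d$. Define $\varphi\colon\{0,1\}^m\to\{0,1\}$ such that $\varphi(b)=1$ if and only if the two halves of $b$ name adjacent vertices. We have to choose $\kappa=kd$ bits, grouped into $k$ words, such that $\varphi$ is $1$ on each of the $\binom k2$ pairs of words.

We begin with a gadget that looks up one value of $\varphi$. We describe it as a list of gates, each given by its two wires. Every wire runs through its gates in the order of the list, from left to right.

\begin{description}
\item[Wires] There are $m$ \emph{levels} $\ell=0,\dots,m-1$. Level $\ell$ consists of the \emph{literal wires} $x^\ell_{j,c}$ for $\ell<j\leq m$ and $c\in\{0,1\}$, and of two \emph{probes} $p^\ell_0$ and $p^\ell_1$.
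\item[Leaf Blocks] For a binary word $w$ of length $m-1$, the list $\Lambda(w)$ contains the gate $\{p^{m-1}_0,x^{m-1}_{m,1-c}\}$ for each $c\in\{0,1\}$ with $\varphi(wc)=0$.
\item[Inner Blocks] For a word $w$ of length $\ell<m-1$, the list $\Lambda(w)$ has seven parts:
\begin{enumerate}[(B1)]
\item a gate $\{x^\ell_{\ell+1,1},y\}$ for every wire $y$ of level $\ell+1$;
\item the gates $\{p^\ell_0,p^{\ell+1}_0\}$ and $\{p^\ell_0,p^{\ell+1}_1\}$;
\item the list $\Lambda(w0)$;
\item a gate $\{x^\ell_{j,c},x^{\ell+1}_{j,c}\}$ for all $j>\ell+1$ and $c\in\{0,1\}$;
\item the list $\Lambda(w1)$;
\item the gates $\{p^\ell_1,p^{\ell+1}_0\}$ and $\{p^\ell_1,p^{\ell+1}_1\}$;
\item a gate $\{x^\ell_{\ell+1,0},y\}$ for every wire $y$ of level $\ell+1$.
\end{enumerate}
\end{description}

The gadget is the block of the empty word. A block of a word of length $\ell$ uses only wires of level at least $\ell$. We call a wire \emph{blue at the left (right) end} of a block if the segment on which it enters (leaves) the block is blue. If all wires of a block are blue at the same end, then its gates can be passed one after another. We call this \emph{flooding} the block.

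For an \emph{address} $b\in\{0,1\}^m$, the wires $x^\ell_{j,b_j}$ and all probes are \emph{true}, and the other wires are \emph{false}. The idea is that the next address bit lets the next level into one side of the current block. That level floods the sub-block that is not addressed, and only its true wires get through (B4) into the addressed one.

\begin{lemma}\label{lem:lookup}
Let $\varphi(b)=1$, and let $w$ be the prefix of $b$ of length $\ell\leq m-1$. Suppose that every true wire of level $\ell$ is blue at some end of $\Lambda(w)$ and that all wires of levels greater than $\ell$ are blue at both ends. Then $Z$-forces make the true wires of level $\ell$ blue throughout $\Lambda(w)$.
\end{lemma}

\begin{proof}
We use downward induction on $\ell$. For $\ell=m-1$, the only gate that $\Lambda(w)$ can contain joins the true wires $p^{m-1}_0$ and $x^{m-1}_{m,b_m}$. Both reach it, so it is passed.

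Let $\ell<m-1$. We assume that $b_{\ell+1}=0$, as the other case is the mirror image. The true wire $x^\ell_{\ell+1,0}$ has all its gates of $\Lambda(w)$ in (B7). The other wire of each such gate reaches it from the right. So these gates are passed one by one, starting at the end where $x^\ell_{\ell+1,0}$ is blue. In the same way, $p^\ell_1$ then passes the gates of (B6).

Now all wires of levels greater than $\ell$ are blue at the right end of $\Lambda(w1)$, and we flood this block. Each true wire $x^\ell_{j,b_j}$ with $j>\ell+1$ has exactly one gate in $\Lambda(w)$. It lies in (B4) and is passed next. At this point, the true wires of level $\ell+1$ are blue at the right end of $\Lambda(w0)$. The wires of greater levels are blue at both of its ends, since they have no gates in (B1), (B2), or (B4). By induction, both probes of level $\ell+1$ become blue at the left end of $\Lambda(w0)$. Hence, $p^\ell_0$ passes the gates of (B2).
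\end{proof}

We assemble the wiring $H$ and the set $P$ as follows.

\begin{description}
\item[Verification Gadgets] For each pair of the $k$ words, we take a copy of the gadget with its own wires of levels $1,\dots,m-1$. The wires of level $0$ are shared. All copies use the same probes $p_0=p^0_0$ and $p_1=p^0_1$. For each of the $\kappa$ bits $\beta$ and each $c\in\{0,1\}$, there is one wire $x_{\beta,c}$. It serves as $x^0_{j,c}$ in every copy whose $j$-th address bit is $\beta$. We concatenate the lists of all copies and append the gate $\{p_0,p_1\}$.
\item[Selection Gadgets] For each bit $\beta$, we join the right ends of $x_{\beta,0}$ and $x_{\beta,1}$ by a new gate vertex. They thereby become the two \emph{halves} of one wire, the \emph{selector} of $\beta$. The new vertex forms a \emph{release gate} with a new gate vertex of $p_0$, placed to the right of the gate $\{p_0,p_1\}$.
\item[Precolored Vertices] The set $P$ contains both end vertices of every wire of positive level and the left end vertices of $p_0$ and $p_1$.
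\end{description}

\begin{lemma}\label{lem:yes}
If $G_0$ has a clique of size $k$, then $P$ extends to a $\{Z\}$-forcing set of $H$ by $\kappa$ vertices.
\end{lemma}

\begin{proof}
Choose the bits according to the clique. If $\beta$ has value $c$, color the left end vertex of $x_{\beta,c}$. We apply \cref{lem:lookup} to the verification gadgets from left to right. It shows that the probes $p_0,p_1$ and the chosen halves become blue throughout all of them. Then the gate $\{p_0,p_1\}$ and all release gates are passed. Now both halves of every selector are blue at the right end, and we flood the verification gadgets from right to left. This colors all of $H$.
\end{proof}

\begin{lemma}\label{lem:no}
If $P\cup S$ is a $\{Z,D\}$-forcing set of $H$ with $|S|\leq\kappa$, then $G_0$ has a clique of size $k$.
\end{lemma}

\begin{proof}
By \cref{lem:blocked}, the segments of each selector form a fort, and this fort avoids $P$. So $S$ consists of exactly one segment vertex of each selector. Give $\beta$ the value $c$ if this vertex lies on $x_{\beta,c}$. Suppose that the chosen words do not name a clique. Then the address $b$ of some verification gadget satisfies $\varphi(b)=0$. We construct a blocked family whose segments avoid $P\cup S$. Since $P\cup S$ contains no gate vertex, this contradicts \cref{lem:blocked,lem:basic}.

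Let $\Lambda_\ell$ be the block of this gadget that belongs to the prefix of $b$ of length $\ell$. For a wire $y$ of level $\ell\geq1$, let $o(y)$ be its gate in $\Lambda_{\ell-1}$ with the false wire $x^{\ell-1}_{\ell,1-b_\ell}$. This gate lies in (B1) if $b_\ell=0$ and in (B7) if $b_\ell=1$. So $\Lambda_\ell$ lies between $o(y)$ and part (B4) of $\Lambda_{\ell-1}$. The family contains the following stretches.

\emph{False wires.} For every selector, take the half that avoids $S$. For every false wire $y$ of level $\ell\geq1$ in the gadget, take the stretch between $o(y)$ and the gate of $y$ in part (B4) of $\Lambda_{\ell-1}$. For every $\ell\geq0$, all gates of a false wire of level $\ell$ in $\Lambda_\ell$ are then inside its stretch. For $\ell\geq1$, the two delimiting gates lie in $\Lambda_{\ell-1}$, and their other wires are false wires of level $\ell-1$. So they are inside other stretches. Only the release gates remain to be treated.

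\emph{Probes.} Let $y_\ell=p^\ell_{b_{\ell+1}}$ for $\ell<m-1$, and let $y_{m-1}=p^{m-1}_0$. For $\ell<m-1$, let $g_\ell$ be the gate $\{y_\ell,y_{\ell+1}\}$ in $\Lambda_\ell$. Let $g_{m-1}$ be the gate of $y_{m-1}$ with the false wire $x^{m-1}_{m,1-b_m}$ in $\Lambda_{m-1}$, which exists because $\varphi(b)=0$. For $\ell\geq1$, take the stretch of $y_\ell$ between $o(y_\ell)$ and $g_\ell$. Take also the stretch of $y_0$ from $g_0$ to its right end. The gates $o(y_\ell)$ and $g_{m-1}$ are inside stretches of false wires. For $\ell\geq1$, the gate $g_{\ell-1}$ lies between $o(y_\ell)$ and $\Lambda_\ell$, so it is inside the stretch of $y_\ell$.

Finally, if $y_0=p_1$, add the stretch of $p_0$ from the gate $\{p_0,p_1\}$ to its right end. That gate is inside the stretch of $p_1$. Whether $y_0$ is $p_0$ or $p_1$, all release gates are now inside a stretch of $p_0$. Hence, the family is blocked, and none of its segments meets $P\cup S$.
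\end{proof}

Each verification gadget has $\O(m2^m)=\O(n^2\log n)$ gates and $\O(m^2)$ wires. So $H$ can be constructed in polynomial time, and $|P|+\kappa=\O(k^2\log^2n)$. \Cref{lem:precolor,lem:yes,lem:no} give a polynomial parameter transformation to both forcing problems. Together with \cref{thm:wk}, this proves \cref{thm:kernel}.

\section{Inapproximability}\label{sec:approx}

A \emph{feedback vertex set} of a digraph is a vertex set that meets every directed cycle. \DFVS{} asks for a smallest one.

\begin{theorem}\label{thm:approx}
If a minimum $\R$-forcing set can be approximated within a factor $\rho$ in polynomial time, then \DFVS{} can be approximated within a factor $4\rho$ in polynomial time.
\end{theorem}

Let $\vec G$ be a digraph with $\nu$ vertices, which we may assume to have no loops. We define a graph $\Gamma$ on the sets $C=\{c_v,c'_v\mid v\in V(\vec G)\}$ and $Y=\{y_v,y'_v\mid v\in V(\vec G)\}$. The vertices $c_v$, $c'_v$, and $y'_v$ form a triangle. The vertex $y_v$ is adjacent to $c_v$, and it is adjacent to $c_u$ and $c'_u$ for every arc $(u,v)$.

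\begin{lemma}\label{lem:gamma}
The graph $\Gamma$ has the following properties.
\begin{enumerate}[(i)]
\item For every feedback vertex set $X$ of $\vec G$, there is a forcing list of $\Gamma$ with forcers in $Y$ whose targets are all but $|X|$ vertices of $C$.
\item For every directed cycle of $\vec G$, the vertices $c_v,c'_v$ with $v$ on the cycle form a fort of $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), start with $y'_v\to c'_v$ for all $v\in X$. Continue with $y_v\to c_v$ and $y'_v\to c'_v$ for the vertices $v$ of $\vec G-X$ in topological order. For (ii), note that if $v$ is on the cycle, then $y_v$ is adjacent to $c_u$ and $c'_u$, where $u$ precedes $v$ on the cycle. Every other closed neighborhood contains both or neither of $c_u$ and $c'_u$, for each $u$ on the cycle.
\end{proof}

\begin{proof}[Proof of \cref{thm:approx}]
Let $f$ be the minimum size of a feedback vertex set. We may assume that $f\geq1$. Let $G$ consist of \emph{layers} $C_0,Y_1,C_1,\dots,Y_\nu,C_\nu$, which are copies of $C$ and $Y$, such that any two consecutive layers induce a copy of $\Gamma$. There are no other edges.

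Suppose that all layers up to some layer are blue. By \cref{lem:gamma}(i) and the reversal of that list, $f$ further vertices suffice to color the next layer by $Z$-forces. Starting with $C_0$, we obtain $Z_\R(G)\leq2\nu+2\nu f\leq4\nu f$.

Conversely, let $S$ be an $\R$-forcing set of $G$. The copies in $C_i$ of the forts of \cref{lem:gamma}(ii) are forts of $G$. Hence, for every $i$, the vertices $v$ for which $S$ contains the copy of $c_v$ or $c'_v$ in $C_i$ form a feedback vertex set. The smallest of these sets has size at most $|S|/\nu$. If $|S|\leq\rho Z_\R(G)$, this is at most $4\rho f$.
\end{proof}

Under the Unique Games Conjecture, it is \NP-hard to approximate \DFVS{} within any constant factor~\cite{ghmrc,svensson}.

\begin{corollary}\label{cor:approx}
Under the Unique Games Conjecture, it is \NP-hard to approximate a minimum $\R$-forcing set within any constant factor.
\end{corollary}

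A recent preprint~\cite{openai} states the same hardness of \DFVS{} without the conjecture. Combined with \cref{thm:approx}, that result makes \cref{cor:approx} unconditional.

The graph $\Gamma$ also limits improvements of the exponent in \cref{thm:main}. By \cref{lem:gamma}, the set $Y$ extends to an $\R$-forcing set of $\Gamma$ by $\kappa\leq\nu$ vertices if and only if $\vec G$ has a feedback vertex set of size at most $\kappa$. \Cref{lem:precolor} turns this into an instance with parameter at most $6\nu$.

\begin{corollary}
If \FORCE{\R} can be solved in $2^{o(k)}\cdot n^{\O(1)}$ time, then \DFVS, and hence \textsc{Vertex Cover}, can be solved in $2^{o(\nu)}$ time on inputs with $\nu$ vertices.
\end{corollary}

\section{Conclusion}

For zero forcing and loop zero forcing parameterized by the solution size, we have answered the two questions of~\cite{scheffler} on exponents and kernels. The exponent can be made linear, whereas a polynomial kernel would imply \collapse.

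Our running time has a large base and, unlike the bound $2^{\O(k^2)}\cdot n$, is not linear in $n$. We leave open whether $2^{\O(k)}\cdot n$ is possible. It would also be interesting to know whether restricting the Wavefront algorithm to anchored sets helps in practice. Our algorithm does not cover the rule sets of~\cite{scheffler} that allow a white vertex to force a neighbor, since the boundary of a closed set is then no longer bounded by the solution size.

The largest remaining gap concerns approximation. We have excluded constant factors under the assumptions above, but we do not know whether the zero forcing number admits a polylogarithmic approximation.

\end{document}
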